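# $\mathbb Z_+$-representations of Verlinde algebras and principal subalgebras

Claude

*Autonomous unpublished manuscript*

Etingof and Khovanov [EK] showed that the indecomposable symmetrizable $\mathbb Z_+$-representations of the Verlinde algebra of $SU(2)$ correspond to Dynkin diagrams with loops. Here we solve the same problem for every simple group $G$, at all roots of unity of sufficiently large prime order. The representations correspond to pairs consisting of a semisimple subalgebra of $\operatorname{Lie}G$ that contains a principal $\mathfrak{sl}_2$, and a subgroup of the weight lattice modulo the root lattice. For example, there are four for $SU(3)$ and two for $E_8$. We also show that nothing outside this list occurs when the order is composite but has no small prime factors.

## 1. Verlinde algebras and their $\mathbb Z_+$-representations

**1.1.** Let $G$ be a simply connected simple complex group with Lie algebra $\mathfrak g$, maximal torus $T$, Cartan subalgebra $\mathfrak t$ and Weyl group $W$. Let $P,Q,P^\vee$ be the weight, root and coweight lattices. Let $\rho,\rho^\vee$ be the half-sums of the positive roots and coroots, and $\theta^\vee$ the highest coroot.

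Call an integer $h>1$ *rough* if all its prime factors exceed a constant $p_0$. This constant depends only on $G$ and will be increased finitely many times. Throughout, $h$ is rough. Thus, for any finite list of rational vectors and subspaces depending only on $G$, inclusions and intersections are the same modulo $h$ as over $\mathbb Q$.

**Definition 1.1.** The *Verlinde algebra* $V_h(G)$ is the algebra of $W$-invariant functions on
$$\{t\in T:\ \alpha(t)^h=1,\ \alpha(t)\ne1\text{ for all roots }\alpha\}.$$
Its basis consists of the irreducible characters $\chi_\lambda$ with $\langle\lambda+\rho,\theta^\vee\rangle<h$.

By Weyl's formula, this basis is orthonormal for a weight proportional to the squared modulus of the Weyl denominator. Every irreducible character restricts to zero or to $\pm$ a basis element. The structure constants lie in $\mathbb Z_+$, since they are the fusion rules of the quantum group at a primitive $h$-th root of unity [AP]. In types $A,D,E$ this is the Wess–Zumino–Witten fusion algebra whose level is $h$ minus the Coxeter number.

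At $x_0=\exp(2\pi i\rho^\vee/h)$ we have
$$\chi_\lambda(x_0)=\prod_{\alpha>0}\frac{\sin(\pi\langle\lambda+\rho,\alpha^\vee\rangle/h)}{\sin(\pi\langle\rho,\alpha^\vee\rangle/h)}>0.\tag{1.1}$$
Let $V^0_h(G)$ be the span of the basis elements with $\lambda\in Q$. The next lemma is standard.

**Lemma 1.2.** *The basis elements with $\chi(x_0)=1$ form a group $\Pi\cong P/Q$, and $V_h(G)=V_h^0(G)\otimes\mathbb C[\Pi]$ as algebras with bases.*

*Proof.* For $\omega\in P$, the function $e^{h\omega}/e^{h\omega}(x_0)=\pm e^{h\omega}$ lies in $V_h(G)$ and depends only on $\omega$ modulo $Q$. Multiplication by it permutes the basis up to signs, and the signs are positive by (1.1). It shifts the $P/Q$-grading by $h\omega$. This gives the group and the decomposition.

It remains to exclude other $\chi$ with $\chi(x_0)=1$. Always $\chi(x_0)\ge1$, since $\chi\bar\chi$ contains $1$. The product (1.1) is strictly log-concave on the simplex of real dominant $\lambda$ with $\langle\lambda+\rho,\theta^\vee\rangle\le h-1$, so it attains its minimum only at vertices. At a vertex in the direction of a nonminuscule fundamental weight, it tends to infinity with $h$. The other $|P/Q|$ vertices are weights. So the minimum is $1$ and is attained at most $|P/Q|$ times. $\square$

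**1.2.** Let $T_h=P^\vee/hP^\vee$ be the $h$-torsion of the adjoint torus, so that $x_0$ is the class of $\rho^\vee$. Its character group is $A=Q/hQ=P/hP$. The stabilizers in $W$ of points of $T_h$ and of $A$ are generated by reflections. The algebra $V_h^0(G)$ consists of the $W$-invariant functions on the set $T_h^{\rm reg}$ of regular elements. It is spanned by
$$m_a=\sum_{\sigma\in W}e^{\sigma a},\qquad a\in A,$$
and each $m_a$ is an integer combination of basis elements.

In a group ring, CT denotes the coefficient of $e^0$, and $\overline{e^a}=e^{-a}$. Multiplication by the Weyl denominator identifies $V_h^0(G)$ with the antisymmetric part of $\mathbb C[A]$. Up to signs, the basis becomes the set of alternating sums over free orbits. It is orthonormal for the form $|W|^{-1}\operatorname{CT}(F\overline{F'})$.

**Definition 1.3.** A *$\mathbb Z_+$-representation* is a module with a basis in which every basis element $\chi$ of the algebra has a nonnegative integer matrix. Equivalences and direct sums are required to respect bases. The representation is *symmetrizable* if its basis is orthogonal for some inner product for which $\chi^*=\bar\chi$.

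Symmetrizability is property (ii) of [EK, §4.2]. We call the basis vectors *vertices*, denote their set by $I$, and put $\nu_v=\langle v,v\rangle$. For $x\in T_h^{\rm reg}$, let $E_x$ be the orthogonal projection by which the indicator function of $Wx$ acts. For singular $x$, put $E_x=0$.

**Lemma 1.4.** *Let $M$ be an indecomposable symmetrizable $\mathbb Z_+$-representation of $V_h^0(G)$.*

(i) *$M$ is finite dimensional, and all matrix entries of $E_{x_0}$ are positive.*

(ii) *For $u,v\in I$, the function $f_{uv}(a)=\langle m_au,v\rangle$ is nonzero and takes values in $\nu_u\mathbb Z\cap\nu_v\mathbb Z$. The number $\nu_u/\nu_v$ is a ratio of positive integers not exceeding $|W|^2$.*

*Proof.* The relation "$v$ occurs in $\chi u$ for some basis element $\chi$" is an equivalence relation, so it holds for all pairs. Hence $M$ is finite dimensional and $f_{uv}\neq0$. By orthogonality, $\sum_\chi\chi(x_0)\chi$ acts as a positive multiple of $E_{x_0}$, which proves (i). Finally, $m_a$ and $m_a^*=m_{-a}$ have integer matrices and norm at most $|W|$. So $f_{uv}(a)/\nu_u$ and $f_{uv}(a)/\nu_v$ are integers with product at most $|W|^2$. $\square$

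## 2. Representations coming from principal subalgebras

**2.1.** Let $e_\alpha,f_\alpha$ be Chevalley generators of $\mathfrak g$, and fix the principal $\mathfrak{sl}_2$-triple $(e,2\rho^\vee,f)$ with $e=\sum e_\alpha$. Call a semisimple subalgebra $\mathfrak k\subset\mathfrak g$ *principal* if it contains this triple. The list of such subalgebras goes back to Dynkin (see [EO, Theorem 6.4]). Apart from $\mathfrak{sl}_2$ and $\mathfrak g$, they are
$$C_n\subset A_{2n-1},\quad B_n\subset A_{2n},\quad B_{n-1}\subset D_n,\quad G_2\subset A_6,\,B_3,\,D_4,\quad F_4\subset E_6,$$
with three copies of $B_3$ in $D_4$.

Let $K$ be the simply connected group of $\mathfrak k$. Since $\rho^\vee$ is regular, $\mathfrak t_K=\mathfrak k\cap\mathfrak t$ is a Cartan subalgebra of $\mathfrak k$, and the Weyl group $W_K$ embeds in $W$. The triple is principal in $\mathfrak k$ as well, so $e$ is a sum of simple root vectors of $\mathfrak k$. Therefore the simple roots of $\mathfrak g$ restrict onto those of $\mathfrak k$.

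Let $U_K\subset T_h$ be the image of $\mathfrak t_K\cap P^\vee$. It is the analogue of $T_h$ for $K$, and has the same point $x_0$.

**Lemma 2.1.** *A point $x\in U_K$ is regular for $K$ if and only if it is regular for $G$. If it is regular and $\sigma x\in U_K$ for some $\sigma\in W$, then $\sigma\in W_K$.*

*Proof.* A real $\mathfrak k$-regular vector of $\mathfrak t_K$ is $W_K$-conjugate to a vector that is strictly dominant for $\mathfrak k$, hence for $\mathfrak g$. Also, every root of $\mathfrak k$ is the restriction of a root of $\mathfrak g$. These two facts prove both assertions for real vectors. The assertions concern finitely many rational subspaces, so they hold modulo $h$. $\square$

Restriction of functions is therefore a surjective homomorphism $V_h^0(G)\to V_h^0(K)$. Let $M_K$ be $V_h^0(K)$ with its basis, regarded as a $V^0_h(G)$-module. For a subgroup $\Pi'\subset\Pi$, define the $V_h(G)$-module
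$$M(\mathfrak k,\Pi')=M_K\otimes\mathbb C[\Pi/\Pi'].$$
Its matrices are integral, and $\bar\chi$ acts by the transpose of $\chi$.

The next result is due to Gelfand and Kazhdan [GK] for $\mathfrak k=\mathfrak{sl}_2$, and to Etingof and Ostrik [EO, §6] in general.

**Proposition 2.2.** *If $h=p$ is prime, then $M(\mathfrak k,\Pi')$ is a $\mathbb Z_+$-representation.*

*Proof.* Reduce the homomorphism $K\to G$ to characteristic $p$. A basis element $\chi_\lambda$ is the character of a tilting module, which is a summand of a tensor product of fundamental modules. For large $p$, the restrictions of the fundamental modules to $K$ have all their dominant weights in the lowest alcove, so they are tilting. Tensor products and summands of tilting modules are tilting [J, II.E]. Finally, the character of an indecomposable tilting $K$-module is either a basis element of $V_p(K)$ or zero in $V_p(K)$ [GM]. $\square$

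**Open problem.** Does Proposition 2.2 hold for all rough $h$?

**2.2.** The subgroups $U_K$ can be recognized as follows.

**Lemma 2.3.** *Let $U\subset T_h$ be a subgroup containing $x_0$, and let $N$ be its stabilizer in $W$. Suppose that for every root $\alpha$ there is $r_\alpha\in N\setminus\{1\}$ fixing $U\cap\ker\alpha$ pointwise. Then $U=U_K$ for a principal subalgebra $\mathfrak k$, $N=W_K$, and the $r_\alpha$ are the reflections of $W_K$.*

*Proof.* Write $T_h$ additively and put $y_\alpha=\rho^\vee-r_\alpha\rho^\vee\ne0$. For $x\in U$, the element $\alpha(\rho^\vee)x-\alpha(x)\rho^\vee$ lies in $U\cap\ker\alpha$. Hence
$$\alpha(\rho^\vee)(x-r_\alpha x)=\alpha(x)\,y_\alpha.\tag{2.1}$$
Since $h$ is rough, $\alpha(\rho^\vee)$ is invertible and $y_\alpha$ has order $h$. So the $r_\alpha$ have no common nonzero fixed point in $U$. Averaging over the group they generate shows that $U=\sum(1-r_\alpha)U$, so $U$ is generated by the $y_\alpha$.

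Let $\mathfrak u$ be the real span of the $y_\alpha$. There are finitely many possible $\mathfrak u$. Therefore $U$ is the image of $\mathfrak u\cap P^\vee$, the space $\mathfrak u$ contains $\rho^\vee$ and has stabilizer $N$, and (2.1) holds on $\mathfrak u$.

Thus $r_\alpha$ acts on $\mathfrak u$ as the reflection in $\ker\alpha$. These reflections generate a group that is transitive on the chambers cut out in $\mathfrak u$ by the roots. The group $N$ acts freely on these chambers, since each lies in a Weyl chamber. So $N$ is generated by the $r_\alpha$ and has no other reflections. It also has no nonzero invariants in $\mathfrak u$.

Let $s_i$ be the reflections in the walls of the chamber containing $\rho^\vee$. Let $J_i$ be the set of simple roots vanishing on the $i$-th wall. The sets $J_i$ are disjoint. The roots in $J_i$ are proportional on $\mathfrak u$ and equal at $\rho^\vee$, so they have a common restriction $\beta_i$.

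The element $s_i$ fixes the $i$-th wall, so it lies in the parabolic subgroup $W_{J_i}$. It changes the sign of $\beta_i$, so it is the longest element of $W_{J_i}$. Therefore
$$z_i=\rho^\vee-s_i\rho^\vee=\sum_{\alpha\in J_i}c_\alpha\alpha^\vee$$
is the sum of the positive coroots of $J_i$. The $z_i$ form a basis of $\mathfrak u$. Since $\rho^\vee$ involves every simple coroot, the $J_i$ partition the simple roots.

Put $e_i=\sum_{\alpha\in J_i}e_\alpha$ and $f_i=\sum_{\alpha\in J_i}c_\alpha f_\alpha$. Then
$$[e_i,f_j]=\delta_{ij}z_i,\qquad[z_i,e_j]=\beta_j(z_i)e_j,\qquad[z_i,f_j]=-\beta_j(z_i)f_j,$$
and $(\beta_j(z_i))$ is a Cartan matrix of the finite group $N$. The Serre relations follow from the finite dimensional representation theory of $\mathfrak{sl}_2$. So these elements generate a semisimple algebra $\mathfrak k$ with Cartan subalgebra $\mathfrak u\otimes\mathbb C$ and Weyl group $N$. It contains $e=\sum e_i$ and $\rho^\vee$. If $2\rho^\vee=\sum k_iz_i$, then $f=\sum k_if_i$, so it contains $f$ too. $\square$

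## 3. Matrix coefficients of $\mathbb Z_+$-representations

**3.1.** Let $M$ be as in Lemma 1.4. By the spectral theorem,
$$f_{uv}(a)=\sum_{x\in T_h}\langle E_xu,v\rangle e^a(x),\qquad\sum_{x\in T_h}|\langle E_xu,v\rangle|\le|W|\sqrt{\nu_u\nu_v}.\tag{3.1}$$
The bound is independent of $h$, so we can use the quantitative form of Cohen's idempotent theorem.

**Theorem 3.1** (Green and Sanders [GS, Theorem 1.3]). *Suppose an integer-valued function on a finite abelian group is a combination of characters whose coefficients have absolute values summing to at most $C$. Then it is a sum of at most $L$ functions $\pm\mathbf 1_{b+H}$, where the $b+H$ are cosets of subgroups and $L$ depends only on $C$.*

Apply this to $f_{uv}/\nu_v$ with $C=|W|^2$. Fix one decomposition for each pair $u,v$, and collect the terms with the same subgroup:
$$f_{uv}(a)=\sum_{H\subset A}\operatorname{CT}(e^ag^H_{uv}),\qquad g^H_{uv}\in\nu_v\mathbb Z[A/H].\tag{3.2}$$
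At most $L$ monomials occur in total. Let $U_H\subset T_h$ be the annihilator of $H$. Comparing (3.2) with (3.1) gives
$$\langle E_xu,v\rangle=\sum_{H:\ x\in U_H}\frac{g^H_{uv}(x)}{|U_H|}.\tag{3.3}$$

**3.2.** Now take a sequence of such representations in which the least prime factor of $h$ tends to infinity. We call its terms *stages*. Normalize the inner products so that all $\nu_v$ lie in a fixed finite subset of $\mathbb Q$. Fix a nonprincipal ultrafilter; limits and the words "almost all" refer to it.

We keep the letters $A$ and $I$ for the ultraproducts. From now on $H$ runs over ultraproducts of subgroups, and $\langle\alpha\rangle$ is the ultraproduct of the cyclic subgroups generated by a root $\alpha$. Formula (3.2) passes to the ultraproduct, since the number of its terms is bounded.

The condition on $h$ has two consequences. First, the index of a proper inclusion of subgroups tends to infinity. Second, each $A/H$ is a vector space over $\mathbb Q$. Hence the Pontryagin dual $X_H$ of the discrete group $A/H$ is compact and connected. We view $g^H_{uv}$ as a function on $X_H$, so that CT is the Haar integral.

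Let $N_H$ be the stabilizer of $H$ in $W$. Call a vertex $v$ *pure of type $H$* if $g^{H'}_{vv}=0$ for all $H'$ not conjugate to $H$.

**Lemma 3.2.**

(a) *We have $g^H_{vu}=\overline{g^H_{uv}}$ and $g_{uv}^{\sigma H}=\sigma g^H_{uv}$. The matrix $(g^H_{uv})$ is positive semidefinite at every point of $X_H$.*

(b) *We have $\operatorname{CT}g^H_{vv}\le|N_H|\nu_v$, with equality if and only if $v$ is pure of type $H$.*

(c) *For every root $\alpha$, the function $g^H_{vv}$ vanishes on $X_{H+\langle\alpha\rangle}$.*

*Proof.* By (3.2), $f_{uv}$ is the Fourier transform of the measure $\sum_Hg^H_{uv}\,dx_H$, where $dx_H$ is the Haar measure of $X_H$. Haar measures of distinct closed connected subgroups are mutually singular. So $f_{uv}$ determines each $g^H_{uv}$, and the symmetries of $f_{uv}$ give the identities in (a).

Every finite sum $\sum c_u\bar c_vf_{uv}$ is a positive definite function by (3.1). By Bochner's theorem its measure is positive. Hence so is each of its mutually singular parts, which completes (a).

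Part (b) follows from (a) and the equality $\sum_H\operatorname{CT}g^H_{vv}=f_{vv}(0)=|W|\nu_v$.

For (c), let $\pi_\alpha$ be the natural map from the group ring of $A/H$ to that of $A/(H+\langle\alpha\rangle)$. On functions it is restriction to $X_{H+\langle\alpha\rangle}$. Since $E_x=0$ on $\ker\alpha$, at each stage we have
$$0=\sum_{a\in\langle\alpha\rangle}f_{vv}(a)=\sum_H|H\cap\langle\alpha\rangle|\operatorname{CT}(\pi_\alpha g^H_{vv}).$$
By (a), every term is nonnegative at almost all stages, so every term vanishes. A nonnegative continuous function with zero integral is zero. $\square$

**Lemma 3.3.** *There are $v$ and $H$ such that $g^H_{vv}\ne0$ and the nonzero principal minors of $(g^H_{uw})_{u,w\in I}$ have bounded size.*

*Proof.* Fix any $v$. Among the at most $L$ subgroups $H'$ with $g^{H'}_{vv}\ne0$, let $H$ be one of largest index at almost all stages. Put $U=U_H$.

We first bound the number of vertices. For each $H'$, give the free $\mathbb C[A/H']$-module on $I$ the semidefinite form $(\varphi u,\psi w)=\operatorname{CT}(\varphi\bar\psi g_{uw}^{H'})$. Divide by null vectors and take the orthogonal sum over $H'$. The diagonal images of the vertices $w$ are orthogonal and have squared norms $|W|\nu_w$.

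For $\gamma\in A/H'$, the vector $e^\gamma v$ of the $H'$-summand has squared norm at most $|W|\nu_v$. Its product with the image of $w$ is $\operatorname{CT}(e^\gamma g^{H'}_{vw})$. This number lies in $\nu_v\mathbb Z\cap\nu_w\mathbb Z$, so its square is zero or at least $\nu_v\nu_w$. By Bessel's inequality, it is nonzero for at most $|W|^2$ vertices $w$.

Since $f_{vw}\ne0$, every $w$ arises in this way from some $H'$ and $\gamma$. For that $H'$ we have $g^{H'}_{vv}\neq0$, by Lemma 3.2(a). Thus, at almost all stages,
$$|I|\le L|W|^2|U|.$$

Now suppose $D=\det(g^H_{v_iv_j})_{i,j\le m}\ne0$. The exponents in $D$ generate a free abelian group of finite rank. Each nonzero element of this group is a nontrivial character of $U$ at almost all stages. By Weyl's criterion, $U$ becomes equidistributed in the dual torus, where the zero set of $D$ has measure zero. So there is $\varepsilon>0$ such that, at almost all stages, $|D(x)|>\varepsilon$ on two thirds of $U$.

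Consider (3.3) for the pairs $v_i,v_j$ and for $x\in U$. A term with $U_{H'}\not\supset U$ affects a vanishing proportion of the points. A term with $U_{H'}\supsetneq U$ is $o(1/|U|)$. Hence $\operatorname{rank}E_x\ge m$ on half of $U$, and
$$\tfrac12m|U|\le\sum_x\operatorname{rank}E_x=|W||I|\le L|W|^3|U|.$$
This bounds $m$. $\square$

## 4. Classification of $\mathbb Z_+$-representations

**4.1.** The following is the main result.

**Theorem 4.1.** *For every simple $G$ there is a constant $p_0$ such that the following holds whenever all prime factors of $h>1$ exceed $p_0$.*

(i) *Every indecomposable symmetrizable $\mathbb Z_+$-representation of $V_h(G)$ is equivalent to $M(\mathfrak k,\Pi')$ for a unique principal subalgebra $\mathfrak k$ and a unique subgroup $\Pi'\subset\Pi$.*

(ii) *If $h$ is prime, every pair $(\mathfrak k,\Pi')$ occurs.*

We first treat the subalgebra $V_h^0(G)$.

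**Proposition 4.2.** *For $p_0$ large enough, every indecomposable symmetrizable $\mathbb Z_+$-representation of $V_h^0(G)$ is equivalent to some $M_K$.*

*Proof.* Otherwise there is a sequence of counterexamples as in 3.2. Take $v$ and $H$ from Lemma 3.3, and put
$$\Gamma=A/H,\qquad U=U_H,\qquad N=N_H,\qquad\mathcal O=\mathbb Z[\Gamma].$$
The ring $\mathcal O$ is a domain; let $\mathbb F$ be its field of fractions. Give the $\mathbb F$-vector space with basis $I$ the Hermitian form $[u,w]=g^H_{uw}$. Let $\mathcal E$ be its quotient by the kernel of the form.

By Lemma 3.2(a), $[y,y]$ is a nonzero nonnegative function for every $y\ne0$ in $\mathcal E$, and the Cauchy–Schwarz inequality holds pointwise. By Lemma 3.3, $\mathcal E$ is finite dimensional. The group $N$ acts on $\mathcal E$ semilinearly, fixing the vertices and respecting the form.

The plan is to split a generic vertex into $|N|$ unit vectors of $\mathcal E$, and then to express every vertex through one of them.

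*Step 1. Generic vertices.* By Lemma 3.2(c), $H$ contains no root. Proper subgroups of $U$ have vanishing density, so $U$ contains a regular element. Hence, for $\sigma\ne1$, the subgroup $\{a:\sigma a-a\in H\}$ of $A$ is proper.

Choose an uncountable set $S\subset A$ whose nonzero differences avoid all proper subgroups in the finite list
$$\{a:\sigma a-a\in H\},\qquad\{a:\sigma a-a\in H+\langle\alpha\rangle\},\tag{4.1}$$
where $\sigma\in W$ and $\alpha$ is a root. Such a set exists: a greedy choice at each stage gives sets whose sizes tend to infinity, and their ultraproduct is uncountable. We will shrink $S$ several times, always keeping it uncountable.

For $\sigma\neq1$, the map $a\mapsto\sigma a-a\in\Gamma$ is injective on $S$. So, after removing finitely many $a$, the coefficient of $e^a$ in $m_a[v,v]$ equals $\operatorname{CT}[v,v]>0$.

Write $m_av=\sum c_ww$; the number of terms is bounded. The identity $m_bm_a=\sum_\sigma m_{b+\sigma a}$ and the uniqueness of (3.2) give $m_a[v,v]=\sum c_w[w,v]$. Hence for each $a\in S$ there is a vertex $w_a$ such that $e^a$ occurs in $[w_a,v]$. By $N$-invariance, all $e^{na}$ with $n\in N$ occur there. After shrinking $S$ and rescaling the inner product, we may assume that $\nu_{w_a}=1$ for all $a\in S$.

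*Step 2. Splitting.* Choose a basis of $\mathcal E$ consisting of vertices $v_i$, with Gram determinant $D$. By Cramer's rule,
$$w_a=\sum_je^{\kappa_j(a)}y_j,$$
where $\kappa_j(a)\in\Gamma$ and each $y_j$ is a rational multiple of some $D^{-1}v_i$. There are countably many possible lists $(y_j)$, so we may assume that the list is independent of $a$.

Any function on an uncountable set is constant or injective on an uncountable subset. Apply this to each difference $\kappa_j-\kappa_l$, and combine the terms whose differences are constant. We obtain
$$w_a=\sum_{c=1}^ke^{b_c(a)}\xi_c.\tag{4.2}$$
Here the $\xi_c\in\mathcal E$ are nonzero and independent of $a$, and $b_c-b_{c'}$ is injective on $S$ for $c\ne c'$.

We use the following observation.

$(*)$ *Let $\varphi_c\in\mathbb F$. If $\sum_ce^{b_c(a)}\varphi_c\in\mathcal O$ for all $a\in S$, then every $\varphi_c$ lies in $\mathcal O$. If these sums are all zero, then every $\varphi_c$ is zero.*

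Indeed, the $\varphi_c$ are fractions over $\mathbb Z[\Gamma']$ for some countable subgroup $\Gamma'$. For some $a\in S$, the $b_c(a)$ lie in distinct cosets of $\Gamma'$. Multiply by a common denominator in $\mathbb Z[\Gamma']$ and compare the components in each coset. This proves $(*)$.

For every vertex $u$ we have $[w_a,u]\in\mathcal O\cap\nu_u\mathcal O$. So $(*)$ gives
$$[\xi_c,u]\in\mathcal O\cap\nu_u\mathcal O.\tag{4.3}$$
In particular, $[w_a,\xi_{c'}]\in\mathcal O$ for all $a$. A second application of $(*)$ gives $[\xi_c,\xi_{c'}]\in\mathcal O$.

*Step 3. Counting the terms.* Let $B\subset\Gamma$ be the union of the supports of the $[\xi_c,v]$, a finite set. By Step 1, each $na$ lies in some $b_c(a)+B$. For all but finitely many $a$, distinct $n\in N$ require distinct $c$. So $k\ge|N|$.

For all but finitely many $a$, the cross terms of (4.2) contribute nothing to $\operatorname{CT}[w_a,w_a]$. Each $\operatorname{CT}[\xi_c,\xi_c]$ is a positive integer. Lemma 3.2(b) therefore gives
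$$|N|\le k\le\sum_c\operatorname{CT}[\xi_c,\xi_c]=\operatorname{CT}[w_a,w_a]\le|N|.$$
Thus $k=|N|$, the vertex $w_a$ is pure of type $H$, and $\operatorname{CT}[\xi_c,\xi_c]=1$.

A nonnegative function of integral $1$ on the connected group $X_H$ has all its other Fourier coefficients of modulus less than $1$. Here they are integers, so $[\xi_c,\xi_c]=1$.

Shrink $S$ so that the bijection between the indices $c$ and $n$, and the elements $na-b_c(a)\in B$, are independent of $a$. After multiplying the $\xi_c$ by monomials, (4.2) reads $w_a=\sum_ne^{na}\xi_n$. Since $N$ fixes $w_a$, the second part of $(*)$, applied to coordinates, gives $\xi_n=n\xi_1$. So, with $\xi=\xi_1$,
$$w_a=\sum_{n\in N}e^{na}\,n\xi,\qquad[\xi,\xi]=1.\tag{4.4}$$

*Step 4. Reflections.* The function $[n\xi,\xi]\in\mathcal O$ has modulus at most $1$. By Parseval's identity it is $0$ or $\pm e^{\gamma_n}$ for some $\gamma_n\in\Gamma$. In the second case $n\xi=\pm e^{\gamma_n}\xi$.

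Fix a root $\alpha$. By Lemma 3.2(c) and Cauchy–Schwarz, the element
$$[w_a,\xi]=\sum_ne^{na}[n\xi,\xi]$$
maps to zero in the group ring of $A/(H+\langle\alpha\rangle)$. Its term $e^a$ must cancel. So there is $n\ne1$ with $n\xi=-e^{\gamma_n}\xi$ and
$$na-a+\gamma_n\equiv0\pmod{H+\langle\alpha\rangle}.$$
Some such $n$ serves for two distinct elements of $S$; call it $r_\alpha$. Their difference lies in the second subgroup of (4.1), with $\sigma=r_\alpha$. By the choice of $S$, that subgroup is all of $A$. Dually, $r_\alpha$ fixes $U\cap\ker\alpha$ pointwise.

The vertex $w_a$ is pure, and $\langle E_{x_0}w_a,w_a\rangle>0$. By (3.3), a conjugate of $U$ contains $x_0$. Conjugating the whole construction, we may assume that $x_0\in U$.

Lemma 2.3 now applies at almost all stages. Since there are finitely many principal subalgebras, we get one $\mathfrak k$ with $U=U_K$ and $N=W_K$. The reflections $r_\alpha$ generate $N$, so
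$$n\xi=\operatorname{sgn}(n)e^{\gamma_n}\xi\qquad(n\in N),$$
where sgn is the sign character of $W_K$. The cocycle $\gamma_n$ is a coboundary, because $\Gamma$ is a $\mathbb Q$-vector space. After multiplying $\xi$ by a monomial, we have $n\xi=\operatorname{sgn}(n)\xi$. By (4.4), $w_a\in\mathcal O\xi$.

*Step 5. Arbitrary vertices.* For a vertex $u$, put $F_u=[u,\xi]$. Since $f_{uw_a}\ne0$ and $w_a$ is pure, we have $[u,w_a]\ne0$. Hence $F_u\ne0$.

The element $F_u$ is antisymmetric under $W_K$, so its support is a union of free orbits. By (4.3), each nonzero coefficient $c$ of $F_u$ lies in $\mathbb Z\cap\nu_u\mathbb Z$. So $c^2\ge\nu_u$, with equality only if $c=\pm1$ and $\nu_u=1$. Since $[u,u]-F_u\overline{F_u}=[u-F_u\xi,u-F_u\xi]\geq0$, we get
$$|N|\nu_u\le\operatorname{CT}(F_u\overline{F_u})\le\operatorname{CT}[u,u]\le|N|\nu_u.$$
Equality holds throughout. Thus $\nu_u=1$, $F_u$ is the alternating sum over one free orbit, $u=F_u\xi$, and $u$ is pure of type $H$. Summing (3.2) over the conjugates of $H$ gives
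$$\langle m_au,w\rangle=|W_K|^{-1}\operatorname{CT}(m_aF_u\overline{F_w})\qquad(a\in A,\ u,w\in I).\tag{4.5}$$

*Step 6. Return to a finite stage.* Fix a vertex $w$. Since $\mathcal O$ is a domain, $F_u$ is the unique alternating orbit sum with $F_u\overline{F_w}=g^H_{uw}$. By Łoś's theorem, the map $u\mapsto F_u$ is therefore an ultraproduct of maps, and (4.5) holds at almost all stages.

At such a stage, 1.2 applied to $K$ turns this map into an isometry $\phi:M\to M_K$. It sends vertices to $\pm$ basis elements, and
$$\langle r\phi u,\phi w\rangle=\langle ru,w\rangle\qquad(r\in V_h^0(G)).$$
Using this for $r$ and $\bar rr$ gives $\|r\phi u-\phi(ru)\|^2=0$. So $\phi$ is a module map.

The matrix of $E_{x_0}$ on $M$ is positive by Lemma 1.4. Its matrix on $M_K$ is positive by Lemma 2.1 and by Lemma 1.4 for the regular representation of $V_h^0(K)$. The equality $\phi(E_{x_0}u)=E_{x_0}\phi(u)$ now shows that $\phi$ is onto and that all the signs agree. So $\phi$ or $-\phi$ is an equivalence, a contradiction. $\square$

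*Proof of Theorem 4.1.* Let $M$ be an indecomposable symmetrizable $\mathbb Z_+$-representation of $V_h^0(G)\otimes\mathbb C[\Pi]$. The group $\Pi$ acts by permutation matrices and is transitive on the indecomposable summands of $M$ over $V^0_h(G)$. By Proposition 4.2, one summand is some $M_K$. Let $\Pi'$ be its stabilizer.

Since $V_h^0(G)\to V_h^0(K)$ is onto, an element of $\Pi'$ acts on $M_K$ as multiplication by a basis element of $V_h^0(K)$ of finite order. This element is $1$, by Lemma 1.2 for $K$. So $M\cong M(\mathfrak k,\Pi')$.

For uniqueness, note that $\Pi'$ is the kernel of the action of $\Pi$. Suppose $M_K\cong M_{K'}$. Comparing spectra shows that $U_K$ is covered by the root kernels and the subgroups $\sigma U_{K'}$. As $h$ is rough, $U_K$ lies in one $\sigma U_{K'}$. Lemma 2.1, applied to $x_0$, gives $\sigma\in W_{K'}$, so $U_K\subset U_{K'}$. By symmetry $\mathfrak t_K=\mathfrak t_{K'}$. The algebra $\mathfrak k$ is generated by the $\mathfrak t_K$-weight components of $e$ and $f$, so $\mathfrak k=\mathfrak k'$. This proves (i).

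Part (ii) follows from Proposition 2.2. The representation $M(\mathfrak k,\Pi')$ is indecomposable because $E_{x_0}$ has a positive matrix on $M_K$. $\square$

*For large primes $p$, the indecomposable symmetrizable $\mathbb Z_+$-representations of $V_p(G)$ are therefore in bijection with pairs consisting of a principal subalgebra of $\mathfrak g$ and a subgroup of $P/Q$.*

**4.2.** In particular, their number does not depend on $p$. In the following examples, $d(n)$ is the number of divisors of $n$.

| $G$ | $SU(2)$ | $SU(3)$ | $SU(7)$ | other $SU(n)$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| number | $2$ | $4$ | $8$ | $3d(n)$ | $6$ | $4$ | $2$ |

For $SU(2)$ we recover the diagrams $A_{p-1}$ and $L_{(p-1)/2}$ of [EK]. For $SU(3)$, the Di Francesco–Zuber graphs $\mathcal A,\mathcal D,\mathcal A^*,\mathcal D^*$ are known to give $\mathbb Z_+$-representations for composite $h$ as well [DZ], [EP1]. By Theorem 4.1(i), these four form the complete list for every rough $h$, and so for a set of levels of positive density.

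## 5. Remarks

**5.1.** $\mathbb Z_+$-representations with an orthonormal basis are often called NIM-reps. They were classified for $SU(2)$ in [DZ] and [EK]. Gannon [Ga] treated level $1$, and level $2$ for $\mathfrak{sl}_n$ and $\mathfrak{so}_n$. He expected their number to grow too fast with the rank and level for a classification to be feasible. We know of no earlier classification at infinitely many levels for a simple group of rank greater than one.

Module categories over the corresponding fusion categories were classified by Ostrik [O] for $\mathfrak{sl}_2$, and by Edie-Michell and Gannon [EG] for $\mathfrak{sl}_n$ at large level. Those results assume a categorical structure, while Theorem 4.1 assumes only the matrices.

**5.2.** The representations in the list come from known constructions; what is new is that there are no others. Those attached to diagram automorphisms appear as twisted boundary conditions in [PZ] and [GG].

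For prime $h=p$, all of them come from categories. Let $\mathrm{Ver}_p(G)$ be the semisimplified category of tilting modules in characteristic $p$. As a monoidal category it is $\mathrm{Ver}_p(G_{\rm ad})\boxtimes\mathrm{Vec}_\Pi$ [CEN, §3]. It acts on $\mathrm{Ver}_p(K_{\rm ad})\boxtimes\mathrm{Vec}_{\Pi/\Pi'}$ through the restriction functors of [EO]. So, for large $p$, every symmetrizable $\mathbb Z_+$-representation of $V_p(G)$ is the Grothendieck group of a module category, in agreement with the principle put forward in [EK].

**5.3.** Spectral measures of fusion graphs on a torus, as in (3.1), were computed for the known graphs by Banica and Bisch [BB] and by Evans and Pugh [EP2]. The passage from walls to longest elements in Lemma 2.3 is familiar from Mühlherr's admissible partitions of Coxeter diagrams [M].

**5.4.** Property (i) of [EK, §4.2], the existence of a positive dimension vector, is not needed, since it follows from Lemma 1.4. Symmetrizability cannot be dropped, even for $SU(2)$.

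To see this, let $h=2n+1\ge9$, index the characters by dimension, and pass to the quotient $\chi_j=\chi_{h-j}$. Put $l=\lceil n/2\rceil$, $\chi_0=0$ and $\tau=\chi_{l+1}-\chi_{l-1}$. Then $\tau\chi_j=\chi_{l+j}-\chi_{l-j}$ for $j\le l$, and $\tau\chi_j=\chi_{j+l}+\chi_{j-l}$ for $l\le j\le n$. The $\mathbb Z_+$-span of the basis
$$\chi_1,\dots,\chi_l,\ \tau\chi_1,\dots,\tau\chi_{n-l}$$
equals that of all $\chi_j$ and $\tau\chi_j$ with $j\le n$. So this basis defines a $\mathbb Z_+$-representation. It is not symmetrizable, because $\tau$ occurs in $\chi_2\chi_l$, while $\chi_l$ does not occur in $\chi_2\tau$.

**5.5.** Some restriction on the prime factors of $h$ is necessary, as the diagrams $B_n,C_n,D_n$ of [EK] show for even $h$. Our proof gives no explicit value of $p_0$. For $G$ not simply laced, $V_h(G)$ is not the Wess–Zumino–Witten fusion algebra, and we make no claim about the latter.
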